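# The Čap–Flood–Mettler flat extension theorem from one binomial expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Čap, Flood and Mettler proved that the Chern–Simons integral of a connection is an integer, or zero, if the connection has a flat extension satisfying a bracket condition. We prove their theorem by expanding a single cube $(\omega-\theta)^3$. The expansion also gives the exact error term when the bracket condition fails. A second short argument extends the theorem to all odd dimensions.

## 1. The theorem, earlier proofs, and what is new

Let $G$ be a Lie subgroup of a Lie group $\tilde G$, with Lie algebras $\mathfrak g\subset\tilde{\mathfrak g}$. Let $\langle\cdot,\cdot\rangle$ be an invariant symmetric bilinear form on $\tilde{\mathfrak g}$ that is non-degenerate on $\mathfrak g$. Then $\tilde{\mathfrak g}=\mathfrak g\oplus\mathfrak g^\perp$, and the Maurer–Cartan form of $\tilde G$ splits accordingly as $\mu=\mu^\top+\mu^\perp$. For $\tilde{\mathfrak g}$-valued forms we put
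$$
\langle\alpha\otimes X,\beta\otimes Y\rangle=\langle X,Y\rangle\,\alpha\wedge\beta,\qquad
[\alpha\otimes X,\beta\otimes Y]=\alpha\wedge\beta\otimes[X,Y].
$$
The Maurer–Cartan equation reads $[\mu,\mu]=-2\,d\mu$. The Chern–Simons form of a $1$-form $a$ is
$$
\operatorname{CS}(a)=\langle a,da\rangle+\tfrac13\langle a,[a,a]\rangle .
$$

Let $P\to M$ be a principal $G$-bundle. A *flat extension* of $\theta\in\Omega^1(P,\mathfrak g)$ is a $G$-equivariant smooth map $F:P\to\tilde G$ with $\theta=F^*\mu^\top$.

**Theorem 1** (Čap–Flood–Mettler [2, Theorem 6.2]). *Let $M$ be a closed oriented $3$-manifold. Suppose that $\theta$ has a flat extension $F$ such that*
$$
[F^*\mu^\perp,F^*\mu^\perp]\in\Omega^2(P,\mathfrak g).\tag{B}
$$
*Let $\sigma$ be any global smooth section of $P$. If $\operatorname{CS}(\mu)$ represents an integral cohomology class, then $\int_M\sigma^*\operatorname{CS}(\theta)\in\mathbb Z$. If $\operatorname{CS}(\mu)$ is exact, then $\int_M\sigma^*\operatorname{CS}(\theta)=0$.*

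Condition (B) is automatic for symmetric pairs. In [2] the theorem is used to recover the Chern–Simons obstruction to conformal immersions into $\mathbb R^4$ [3], and to obtain Lorentzian and equiaffine analogues.

**Earlier proofs.** The only proof I know of Theorem 1 in this generality is the original one. It is elementary and rests on the "partial blindness" lemma [2, Lemma 5.1]. That lemma is proved in four steps:

1. Split the structure equation into its $\mathfrak g$- and $\mathfrak g^\perp$-parts, using (B) and $[\mathfrak g,\mathfrak g^\perp]\subset\mathfrak g^\perp$.
2. Expand the quadratic term of the Chern–Simons form and substitute from step 1.
3. Expand the cubic term.
4. Add the results and cancel the mixed terms.

Moroianu [5] reproved and extended the conformal and equiaffine obstructions. He uses an additivity lemma for block matrices [5, Lemma 5], proved by a similar expansion and cancellation. Simons and Sullivan [6, §1] had treated connections with block-diagonal curvature, up to exact forms, by following a straight line of connections. These two results concern direct sums of vector bundles rather than general pairs $(\tilde G,G)$.

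**What is new.** The main contribution is the proof in Section 2. It replaces the four steps by one use of the binomial formula, applied to the expression that (B) forces to vanish. Each term of the expansion is already a multiple of a term in the desired identity. The structure equation is never split, and there are no mixed terms to cancel.

Sections 3 and 4 are not needed for Theorem 1. They replace (B) by a necessary and sufficient condition and extend the theorem to higher degrees.

The cubic form on $\mathfrak g^\perp$ that appears below is classical. It is the cubic term of Kostant's Dirac operator [4], and relations between such coset forms and Chern–Simons forms are familiar from the theory of Wess–Zumino terms [1]. I therefore claim no priority for identity (1) as such.

## 2. Proof of Theorem 1

For $\tilde{\mathfrak g}$-valued $1$-forms write $abc:=\langle a,[b,c]\rangle$. This trilinear product is symmetric: on $\alpha\otimes X$, $\beta\otimes Y$, $\gamma\otimes Z$ it equals $\langle X,[Y,Z]\rangle\,\alpha\wedge\beta\wedge\gamma$, and both factors are alternating, the first by invariance. So the binomial formula holds for cubes.

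Put $\omega=F^*\mu$ and $\phi=\omega-\theta=F^*\mu^\perp$. We have $[\omega,\omega]=-2\,d\omega$. Also, $\phi$ and $d\phi$ take values in $\mathfrak g^\perp$, while $\theta$ and $[\theta,\theta]$ take values in $\mathfrak g$. Hence
$$
\omega^3=-6\operatorname{CS}(\omega),\qquad
\theta\omega^2=-2\langle\theta,d\omega\rangle=-2\langle\theta,d\theta\rangle,\qquad
\omega\theta^2=\theta^3,
$$
and therefore
$$
\boxed{\;\phi^3=\omega^3-3\,\theta\omega^2+3\,\omega\theta^2-\theta^3=-6\operatorname{CS}(\omega)+6\operatorname{CS}(\theta).\;}\tag{1}
$$

By (B), $\phi^3=\langle\phi,[\phi,\phi]\rangle=0$. Thus
$$
\int_M\sigma^*\operatorname{CS}(\theta)=\int_M(F\circ\sigma)^*\operatorname{CS}(\mu).
$$
This is a period of $\operatorname{CS}(\mu)$, so it is an integer if the class is integral, and zero if the form is exact. ∎

## 3. What else the expansion gives

### The exact error term

Condition (B) was used only after (1) had been established. Pulling (1) back by $\sigma$ and integrating proves the following strengthening of Theorem 1.

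**Theorem 2.** *Let $M$ be a closed oriented $3$-manifold. For every flat extension $F$ of $\theta$ and every section $\sigma$, with $\phi=F^*\mu^\perp$,*
$$
\int_M\sigma^*\operatorname{CS}(\theta)=\int_M(F\circ\sigma)^*\operatorname{CS}(\mu)+\delta,
\qquad \delta:=\frac16\int_M\sigma^*\langle\phi,[\phi,\phi]\rangle .
$$
*If $\operatorname{CS}(\mu)$ is integral, the left side is an integer if and only if $\delta\in\mathbb Z$. If $\operatorname{CS}(\mu)$ is exact, the left side equals $\delta$.*

The vanishing of $\delta$ can be easier to check than (B). In the equiaffine application [2, Theorem 6.9], one first shows that $\phi$ is block off-diagonal, and then verifies (B) by a further argument with the Maurer–Cartan equation. That further argument is now unnecessary. A product of three block off-diagonal matrices has trace zero, so $\delta=0$.

**Example: (B) cannot simply be omitted.** Let $K=\mathrm{SU}(2)$, with Maurer–Cartan form $\nu$. Scale the invariant form on its Lie algebra so that $\int_K\operatorname{CS}(\nu)=1$, that is, $\int_K\nu^3=-6$. Give $\tilde G=K\times K\times K$ the direct sum form, so that $\operatorname{CS}(\mu)$ is integral. Let $G\cong K$ be the diagonal, and take
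$$
M=K,\quad P=K\times G,\quad F(x,g)=(xg,g,g),\quad \sigma(x)=(x,e),\quad\theta=F^*\mu^\top .
$$
Then
$$
\sigma^*\omega=(\nu,0,0),\qquad \sigma^*\theta=\tfrac13(\nu,\nu,\nu),\qquad \sigma^*\phi=\tfrac13(2\nu,-\nu,-\nu).
$$
So $\sigma^*\phi^3=\frac29\nu^3$ and $\delta=-\frac29$, and Theorem 2 gives $\int_M\sigma^*\operatorname{CS}(\theta)=\frac79$. As a check, the definition gives $\sigma^*\operatorname{CS}(\theta)=3\left(-\frac1{18}+\frac1{81}\right)\nu^3=-\frac7{54}\nu^3$, whose integral is $\frac79$.

### Forms that are not flat

The lemmas in [2] and [5] allow curvature, and so does our expansion. Let $\omega=\theta+\phi$ be any $\tilde{\mathfrak g}$-valued $1$-form, split into its $\mathfrak g$- and $\mathfrak g^\perp$-parts, and put $\Omega=d\omega+\frac12[\omega,\omega]$. The three substitutions in Section 2 become
$$
\omega^3=6\langle\omega,\Omega\rangle-6\operatorname{CS}(\omega),\qquad
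\theta\omega^2=2\langle\theta,\Omega\rangle-2\langle\theta,d\theta\rangle,\qquad
\omega\theta^2=\theta^3 .
$$
Expanding $(\omega-\theta)^3$ now gives
$$
\operatorname{CS}(\omega)=\operatorname{CS}(\theta)+\langle\phi,\Omega\rangle-\tfrac16\phi^3 .
$$
When $[\phi,\phi]$ is $\mathfrak g$-valued, this is [2, Lemma 5.1]. For the trace form, with $\mathfrak g$ the block-diagonal matrices and $\Omega$ block-diagonal, it is [5, Lemma 5].

## 4. A second proof, and higher dimensions

Theorem 1 also follows from the fact that *a polynomial of degree at most two with two critical points is constant*. This argument uses the straight line of connections, as in [6].

With $\theta,\phi,\omega$ as in Section 2, put $\omega_t=\theta+t\phi$ and $\Omega_t=d\omega_t+\frac12[\omega_t,\omega_t]$. Then $p(t)=\operatorname{CS}(\omega_t)$ is a polynomial in $t$ whose cubic coefficient $\frac13\phi^3$ vanishes by (B). Orthogonality gives $\langle\omega_t,d\phi\rangle=t\langle\phi,d\phi\rangle=\langle\phi,d\omega_t\rangle$, so
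$$
p'(t)=2\langle\phi,d\omega_t\rangle+\phi\,\omega_t^2=2\langle\phi,\Omega_t\rangle .
$$
This vanishes at $t=0$ because $\Omega_0$ is $\mathfrak g$-valued, and at $t=1$ because $\Omega_1=0$. Hence $p$ is constant and $\operatorname{CS}(\theta)=\operatorname{CS}(\omega)$. Theorem 1 follows as before.

The same idea works in every degree. Let $Q$ be an invariant symmetric $k$-linear form on $\tilde{\mathfrak g}$. Its Chern–Simons form is
$$
\operatorname{CS}_Q(a)=k\int_0^1Q(a,A_s,\dots,A_s)\,ds,\qquad A_s=s\,da+\tfrac{s^2}2[a,a].
$$
For $k=2$ and $Q=\langle\cdot,\cdot\rangle$ this is $\operatorname{CS}(a)$.

We use the variation formula of Chern and Simons [3, Proposition 3.8] in the following form. If $\omega_t$ is a smooth family of $\tilde{\mathfrak g}$-valued $1$-forms on a closed oriented $(2k-1)$-manifold $M$, with curvatures $\Omega_t$, then
$$
\frac d{dt}\int_M\operatorname{CS}_Q(\omega_t)=k\int_MQ(\dot\omega_t,\Omega_t,\dots,\Omega_t).\tag{2}
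$$

**Theorem 3.** *Let $\mathfrak m$ be a vector space complement of $\mathfrak g$ in $\tilde{\mathfrak g}$ with $Q(\mathfrak m,\mathfrak g,\dots,\mathfrak g)=0$. Let $M$ be a closed oriented $(2k-1)$-manifold and $f:M\to\tilde G$ a smooth map. Write $f^*\mu=\theta+\phi$ according to $\mathfrak g\oplus\mathfrak m$. If $[\phi,\phi]$ is $\mathfrak g$-valued, then*
$$
\int_M\operatorname{CS}_Q(\theta)=\int_Mf^*\operatorname{CS}_Q(\mu).
$$
*In particular, this number is an integer if $\operatorname{CS}_Q(\mu)$ represents an integral class, and zero if $\operatorname{CS}_Q(\mu)$ is exact.*

*Proof.* Put $\omega_t=\theta+t\phi$. The coefficient of $t^2$ in $\Omega_t$ is $\frac12[\phi,\phi]$, so the $\mathfrak m$-component of $\Omega_t$ is affine in $t$. It vanishes at $t=0$ because $\mathfrak g$ is a subalgebra, and at $t=1$ by the Maurer–Cartan equation. So $\Omega_t$ is $\mathfrak g$-valued for all $t$. Since $\dot\omega_t=\phi$ is $\mathfrak m$-valued, the right side of (2) is zero. ∎

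Theorem 1 is the case $k=2$, $\mathfrak m=\mathfrak g^\perp$, $f=F\circ\sigma$. The conditions on $Q$ and $[\phi,\phi]$ are both automatic when $\mathfrak g$ and $\mathfrak m$ are the $(+1)$- and $(-1)$-eigenspaces of an involutive automorphism of $\tilde{\mathfrak g}$ that preserves $Q$.
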